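\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\Tr}{{\rm Tr}\,}
\renewcommand{\Re}{{\rm Re}\,}
\begin{document}

\title{Exact transition temperature and gap profile of the interlayer pair-tunneling model with an arbitrary number of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the pair-tunneling model of a multilayer superconductor without decoupling the tunneling term. For a separable in-plane attraction and any number of planes, equivalent or not, we prove that the free energy is convex in the squared gaps. Hence the gap profile is unique, the transition is continuous, and $T_c$ follows exactly from the largest eigenvalue of a finite matrix. For $p$ identical planes, the mean-field law $\cos[\pi/(p+1)]$ and the sine profile hold to first order in the tunneling amplitude $J$. At strong tunneling they give way to $T_c\simeq C_pJ(T_c^0/J)^{1/w_p}$, where $T_c^0$ refers to one plane. We determine $w_p$ and the profile for every $p$. In a thick stack $T_c$ vanishes with the in-plane coupling $\lambda$, and is bounded by multiples of $\lambda$ and $\lambda^{1/2}$.
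\end{abstract}
\maketitle

The transition temperature of a cuprate depends strongly on the number $p$ of closely spaced ${\rm CuO_2}$ planes. Momentum-conserving tunneling of Cooper pairs [1] is one of the simplest mechanisms proposed for this dependence. Within that model, Byczuk and Spa\l ek [2] obtained a gap proportional to $\sin[\pi j/(p+1)]$ on plane $j$. For an isolated group of planes and a narrow pairing shell they found
\begin{equation}
T_c^{\rm MF}=T_c^0+\frac J2\cos\frac{\pi}{p+1}. \label{mf}
\end{equation}
Later work added inequivalent planes, momentum broadening, competing order and in-plane correlations [3], always with an approximate treatment of the tunneling. However, a term diagonal in momentum couples only a few modes to one another, so the thermodynamic limit does not justify its mean-field decoupling. Muthukumar and Baskaran [4] noted that such a term cannot produce long-range order by itself. Sarker [5] diagonalized it exactly for two planes, found that the Fermi surface splits in two, and studied the superconductivity induced by an in-plane attraction. We know of no exact treatment for $p\ge3$.

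Here we determine the exact $T_c$ and gap profile for any number of planes. The main difficulty is to show that a linearized equation locates the transition at all, since the BCS transition can become first order when another momentum-local interaction is present [6]. We exclude this by a convexity argument. It allows for inequivalent planes, tunneling of any range, tunneling between groups, and single-electron hopping. We then evaluate the result for $p$ identical planes and bound it for arbitrarily thick stacks.

Consider $M$ planes with $L$ sites each, at fixed chemical potential, and put $k_B=1$, $\beta=1/T$. For a given $\bk$, let $a_j$ and $d_j$ annihilate the electrons $(\bk\uparrow)$ and $(-\bk\downarrow)$ on plane $j$, and let $B_j=d_ja_j$. We call these $2M$ modes a cell. The Hamiltonian is
\begin{align}
H&=\sum_\bk h_\bk-L\sum_jV_jA_j^\dagger A_j,\qquad A_j=\frac1L\sum_\bk g_\bk B_{j\bk},\label{H}\\
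h_\bk&=h_0-\sum_{i\ne j}J_{ij}(\bk)B_i^\dagger B_j,\qquad
h_0=\sum_{ij}\xi_{ij}(\bk)\,(a_i^\dagger a_j+d_i^\dagger d_j).\nonumber
\end{align}
Here $V_j>0$, the form factor $g_\bk$ is real, the matrices $\xi$ and $J$ are real and symmetric, and $J_{ij}\ge0$. All functions of $\bk$ are bounded and piecewise continuous. Two planes are linked if $g_\bk^2J_{ij}(\bk)>0$ on a set of positive measure. We assume that the links connect the stack; otherwise each decoupled part is treated separately. The geometry of Ref.~[2] has $N$ groups, $M=Np$, with $J_{ij}=J(\bk)$ for neighbors in a group and $J_{ij}=\widetilde T(\bk)$ for planes in adjacent groups. We let $L\to\infty$ at arbitrary fixed $M$.

The in-plane term can be decoupled without error, by the approximating-Hamiltonian theorem [7]. Let $H_1=\sum_\bk h_\bk$. The theorem requires that the free energy per site of $H_1$ and the norms of $A_j$, $[A_j,H_1]$, $L[A_i,A_j]$ and $L[A_i,A_j^\dagger]$ be bounded uniformly in $L$, which is the case here. It states that the free energy per site of $H$ differs by $o(1)$ from the minimum, over complex $\Delta_j$, of that of $H_1-L\sum_j(\Delta_jA_j^\dagger+\Delta_j^*A_j-|\Delta_j|^2/V_j)$. The exact condensation free energy is therefore the minimum of
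\begin{align}
\Psi(\Delta)&=\sum_j\frac{|\Delta_j|^2}{V_j}-T\,\overline{\ln\frac{Z_\bk(g_\bk\Delta)}{Z_\bk(0)}},\label{Psi}\\
Z_\bk(\Delta)&=\Tr\exp\Big\{-\beta\Big[h_\bk-\sum_j(\Delta_jB_j^\dagger+\Delta_j^*B_j)\Big]\Big\}.\nonumber
\end{align}
The bar denotes the Brillouin-zone average, and the trace runs over one cell. The sign of $g_\bk$ drops out by gauge invariance. We refer to $\Delta_j$ as the gap on plane $j$. To second order,
\begin{equation}
\frac{Z_\bk(\Delta)}{Z_\bk(0)}=1+\beta\sum_{ij}\Delta_i^*\chi_{ij}\Delta_j+O(\Delta^4),\qquad
\chi_{ij}=\int_0^\beta d\tau\,\langle B_i(\tau)B_j^\dagger\rangle, \label{chi}
\end{equation}
where the average is taken with the full $h_\bk$.

To control $\Psi$ at finite $\Delta$, we approximate $Z_\bk$ by polynomials and locate their zeros, in the manner of Lee and Yang [8]. (A Lee--Yang theorem for interacting fermions, with the field coupled to occupation numbers, was recently proved in Ref.~[9]. We derive directly the version needed for pair fields.) Put $\epsilon=\beta/n$ and define
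\begin{equation}
Q(x,y)=\Tr\prod_{l=1}^n\Big[e^{-\epsilon h_0}\,e^{\sum_jx_{jl}B_j^\dagger}\,e^{\sum_jy_{jl}B_j}\Big].
\end{equation}
The $B_j$ commute and $B_j^2=0$, so $Q$ is of degree at most one in each variable. Only terms with equally many $x$'s and $y$'s occur. Under the time-ordering symbol we may write $B_\alpha B_{\alpha'}^\dagger=(a_\alpha a_{\alpha'}^\dagger)(d_\alpha d_{\alpha'}^\dagger)$, where $\alpha=(j,l)$. The two species are independent and have the same real free propagator $G_{\alpha\alpha'}$. Wick's theorem and the Cauchy--Binet formula then give
\begin{equation}
\frac{Q(x,y)}{Q(0,0)}=\sum_{|S|=|S'|}(\det G_{SS'})^2\prod_{\alpha\in S}y_\alpha\prod_{\alpha'\in S'}x_{\alpha'}
=\det(I+YGXG^T), \label{wick}
\end{equation}
with $X$ and $Y$ the diagonal matrices of the variables. Call a polynomial stable if it does not vanish when all its variables have positive real parts. For such variables $Y^{-1}+GXG^T$ has a positive definite Hermitian part and is invertible. Thus $Q$ is stable.

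The tunneling is restored by forming
\begin{equation}
P=\prod_{l=1}^n\prod_{i\ne j}\Big(1+\epsilon J_{ij}\frac{\partial^2}{\partial x_{il}\,\partial y_{jl}}\Big)Q. \label{P}
\end{equation}
Each derivative inserts $B_i^\dagger$ or $B_j$ between the last two exponentials of slice $l$. For $x_{jl}=\epsilon\Delta_j$ and $y_{jl}=\epsilon\Delta_j^*$, a slice therefore equals $1-\epsilon[h_\bk-\sum_j(\Delta_jB_j^\dagger+\Delta_j^*B_j)]+O(\epsilon^2)$. Hence $P\to Z_\bk(\Delta)$ as $n\to\infty$, together with all its Taylor coefficients.

Every factor in (\ref{P}) preserves stability. This is a special case of a lemma of Lieb and Sokal [8], and the proof is short. Let $R(x,y)$ be stable and affine in each of $x$ and $y$, the other variables being fixed in the right half-plane. We must show that $R+cR_{xy}\ne0$ for $c\ge0$, and may assume that the constant $R_{xy}$ is nonzero. Write $R_x=R_{xy}(y-y_0)$. The ratio $R_x/R$ is either zero or $1/(x-x_0)$, where the root $x_0(y)$ has $\Re x_0\le0$. So $\Re(R_x/R)\ge0$. If $\Re y_0>0$, this nonconstant analytic function of $y$ would vanish at an interior point, contrary to the open mapping theorem. Hence $\Re y_0\le0$, and
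\begin{equation}
R/R_{xy}=(x-x_0)(y-y_0)
\end{equation}
is a product of two numbers with positive real parts. It cannot equal $-c$, as required.

Two properties of $Z_\bk$ follow. First, by (\ref{wick}) and (\ref{P}), its power series in $\Delta_j$, $\Delta_j^*$ and $J_{ij}$ has nonnegative coefficients. In particular,
\begin{equation}
Z_\bk(\Delta)\le Z_\bk(|\Delta_1|,\dots,|\Delta_M|),\qquad \chi_{ij}\ge0. \label{pos}
\end{equation}
Moreover, $\chi_{ij}>0$ if $J_{ij}>0$. Indeed, the coefficient of $\Delta_i^*J_{ij}\Delta_j$ is a time integral of a nonnegative function, which tends to $\Tr(e^{-\beta h_0}B_iB_i^\dagger B_jB_j^\dagger)>0$ for one ordering of coinciding times.

Second, $\ln Z_\bk$ is jointly concave in the variables $s_j=\Delta_j^2$ for $\Delta_j\ge0$. The passage from stability to such fractional log-concavity is an idea from the theory of sampling algorithms [10]. To prove it here, put $x_{jl}=y_{jl}=\epsilon\Delta_j$, so that $P$ is a stable polynomial in the $\Delta_j$. The function $\psi_i=\partial_i\ln P$ is a sum of terms $1/(\Delta_i-z)$ with $\Re z\le0$. Thus $\Re\psi_i\ge0$ whenever all $\Re\Delta_j>0$. At a point with all $\Delta_j>0$, let $\sigma_j=\pm1$ be the sign of $\partial_j\psi_i$. Replacing each $\Delta_j$ by $\Delta_j(1+\sigma_j\zeta)/(1-\sigma_j\zeta)$ turns $\psi_i$ into an analytic function $u(\zeta)$ with $\Re u\ge0$ on the unit disc. Carath\'eodory's inequality $|u'(0)|\le2\Re u(0)$ reads
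\begin{equation}
\sum_j\Delta_j|\partial_j\psi_i|\le\psi_i .
\end{equation}
For real $z_i$ we have $2|z_iz_j|\le z_i^2\Delta_j/\Delta_i+z_j^2\Delta_i/\Delta_j$, and $\partial_j\psi_i$ is symmetric in $i,j$. Therefore
\begin{equation}
4\sum_{ij}z_i\Delta_i\,z_j\Delta_j\frac{\partial^2\ln P}{\partial s_i\partial s_j}
=\sum_{ij}z_iz_j\,\partial_j\psi_i-\sum_iz_i^2\frac{\psi_i}{\Delta_i}\le0 .
\end{equation}
Concavity survives the limit $n\to\infty$ and extends to $s_j=0$ by continuity. Since the first term of (\ref{Psi}) is linear in $s$, \emph{$\Psi$ is a convex function of $(\Delta_1^2,\dots,\Delta_M^2)$ at every $T>0$.}

We can now find the equilibrium state. The minimum of $\Psi$ exists because $\Psi$ grows quadratically, and by (\ref{pos}) it is attained with all $\Delta_j\ge0$. A nonzero minimizer has no vanishing component. Otherwise there would be linked planes with $\Delta_i>0=\Delta_j$, and the positivity of the coefficients would give $\partial\Psi/\partial\Delta_j<0$. Equality in (\ref{pos}) then forces any complex minimizer to have the same phase on all planes.

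Suppose that there were two minimizers $s\ne s'$. By convexity, $\Psi$ would be constant on the segment joining them, whose interior lies in the region where all $s_j>0$. By analyticity, it would be constant on the whole intersection of their line with that region. This intersection is bounded, since $\Psi$ grows. At least one of its ends would be a nonzero minimizer with a vanishing component, which is impossible.

The minimizer is thus unique up to a common phase. It is therefore continuous in $T$, and there is no first-order transition at any temperature. By convexity, any strictly positive solution of the gap equations $\partial\Psi/\partial\Delta_j=0$ is this minimizer. The free energy is concave in $V_j$ and, by uniqueness, differentiable in the limit. Its derivative gives $\lim\langle A_j^\dagger A_j\rangle=\Delta_j^2/V_j^2$, so $\Delta_j$ measures true long-range order.

To locate the transition, define
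\begin{equation}
K_{ij}(T)=\sqrt{V_iV_j}\;\overline{g_\bk^2\,\chi_{ij}(\bk)}. \label{K}
\end{equation}
This matrix is nonnegative and irreducible, so its largest eigenvalue $\kappa(T)$ is simple and has a positive eigenvector $v$. Take $\Delta_j=\sqrt{tV_j}\,u_j$ with $u_j\ge0$. Then $\Psi$ is convex in $t$, vanishes at $t=0$, and has initial slope $u^T(I-K)u$. If $\kappa\le1$, then $\Psi\ge0$ everywhere and the unique minimizer is $\Delta=0$. If $\kappa>1$, the choice $u=v$ makes $\Psi$ negative for small $t$. Hence \emph{the stack is superconducting if and only if $\kappa(T)>1$}, and
\begin{equation}
T_c=\sup\{T:\kappa(T)>1\},\qquad \Delta_j\propto\sqrt{V_j}\,v_j\quad(T\to T_c). \label{main}
\end{equation}
The profile follows from the gap equations, which reduce to $Ku=u$ as $\Delta\to0$. Equation (\ref{main}) is the exact counterpart of the mean-field eigenvalue equation of Ref.~[2].

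To evaluate it, consider one group of $p\ge2$ identical planes, with $V_j=V$, $\xi_{ij}=\xi\delta_{ij}$ and nearest-neighbor tunneling $J$. Let $\chi_0=\tanh(\beta\xi/2)/2\xi$. First-order perturbation theory gives $\chi_{ij}=\chi_0\delta_{ij}+\chi_0^2J_{ij}+O(J^2)$. The leading eigenvector is then the sine, and the shift of $T_c$ is proportional to $J\cos[\pi/(p+1)]$, in agreement with Ref.~[2]. Mean-field theory continues this series as a geometric one, which diverges at $T=(J/2)\cos[\pi/(p+1)]$. The exact $\chi$ belongs to a finite cell and is finite at every $T>0$.

For the opposite regime we need the spectrum of the cell. After subtracting a constant, an empty, a singly occupied and a paired plane have energies $-\xi$, $0$ and $\xi$. A singly occupied plane stays so and blocks the tunneling. With no blocked plane, the cell is an open XX chain. The Jordan--Wigner transformation $B_j^\dagger=c_j^\dagger\prod_{i<j}(1-2c_i^\dagger c_i)$ maps it to free fermions [11] with energies $2(\xi-\xi_m)$ and orbitals $\phi_m$, where
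\begin{equation}
\xi_m=J\cos\frac{\pi m}{p+1},\qquad \phi_m(j)=\sqrt{\frac2{p+1}}\,\sin\frac{\pi mj}{p+1},\qquad m=1,\dots,p.
\end{equation}
Let $|m\rangle$ be the state with the first $m$ orbitals filled. By the Perron--Frobenius theorem, it has a positive amplitude on every configuration of $m$ pairs. As $\xi$ decreases through $\xi_m$, the lowest state changes from $|m-1\rangle$ to $|m\rangle$.

Blocked states lie strictly higher for all $\xi$. To see this, take a blocked eigenstate of definite pair number. Make each blocked plane empty if $\xi\ge0$ and paired if $\xi<0$. The mean energy falls by $|\xi|$ per plane, which settles the case $\xi\ne0$. At $\xi=0$ the new state has a plane that is certainly empty. It could be a ground state only if it were $|0\rangle$, and $|0\rangle$ is not a ground state at $\xi=0$ when $p\ge2$.

There are thus $p$ level crossings, generalizing the two Fermi surfaces of Ref.~[5]. The pair matrix elements at the $m$th crossing are $F_m(j)=\langle m|B_j^\dagger|m-1\rangle>0$. The Jordan--Wigner string reverses the sign of each orbital on the planes $i<j$, and the value of an orbital at $i=j$ is immaterial. So $F_m(j)$ is an overlap of two Slater determinants:
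\begin{equation}
F_m(j)=\big|\det(E_{rq})_{r,q=1}^m\big|,\qquad E_{rm}=\phi_r(j),\qquad
E_{rq}=\sum_i{\rm sgn}(i-j)\,\phi_r(i)\phi_q(i)\quad(q<m). \label{F}
\end{equation}
We define
\begin{equation}
W_{ij}=\sum_{m=1}^pF_m(i)F_m(j), \label{W}
\end{equation}
and denote by $w_p$ and $v^{(p)}$ its largest eigenvalue, which is simple, and the normalized positive eigenvector.

Now take a constant density of states $N(0)$ in the pairing shell $|\xi|<\omega_D$. Let $g$ and $J$ depend on the position along the Fermi line. We normalize $g^2$ to unit mean, write $\langle\cdots\rangle_F$ for the average with weight $g^2$, and put $\lambda=VN(0)$. A single plane has $T_c^0=(b\omega_D/2)e^{-1/\lambda}$, where $b=4e^\gamma/\pi$ and $\gamma$ is Euler's constant. In the usual limit $\omega_D\to\infty$ at fixed $T_c^0$, Eq.~(\ref{main}) becomes
\begin{equation}
\ln\frac{T_c}{T_c^0}=\text{largest eigenvalue of }\langle\Lambda(J/T_c)\rangle_F,\qquad
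\Lambda(\beta J)=\int_{-\infty}^\infty d\xi\,(\chi-\chi_0I). \label{scal}
\end{equation}
The integrand is $O(\xi^{-2})$ at large $|\xi|$, and $\Lambda(x)$ is continuous for $x\ge0$.

The behavior of $\Lambda$ at large argument follows from the spectral representation
\begin{equation}
\chi_{ij}=\frac1Z\sum_{\mu\nu}\langle\mu|B_i|\nu\rangle\langle\nu|B_j^\dagger|\mu\rangle\,
\frac{e^{-\beta E_\mu}-e^{-\beta E_\nu}}{E_\nu-E_\mu}. \label{spec}
\end{equation}
Fix a small $\delta$. If $|\xi-\xi_m|>\delta$ for all $m$, the ground state is separated by a gap of at least ${\rm const}\times(J+|\xi|)$. There $\chi$ converges exponentially to its zero-temperature value $\chi^{\rm gs}$, a piecewise rational function of $\xi$. If $|\xi-\xi_m|<\delta$, all states other than $|m-1\rangle$ and $|m\rangle$ are separated from these two by a gap. Up to an exponentially small error, the term connecting the two is
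\begin{equation}
F_m(i)F_m(j)\,\frac{\tanh\beta(\xi-\xi_m)}{2(\xi-\xi_m)},
\end{equation}
and its integral is $F_m(i)F_m(j)\ln(b\beta\delta)+o(1)$. The remaining terms are uniformly bounded and converge for $\xi\ne\xi_m$, so their integrals have limits of order $\delta$. Finally, $\int_{-\Omega}^\Omega\chi_0\,d\xi=\ln(b\beta\Omega/2)+o(1)$. Adding the pieces, we obtain
\begin{align}
\Lambda(x)&=(W-I)\ln x+\Gamma+o(1)\qquad(x\to\infty),\label{asym}\\
\Gamma&=\lim_{\delta\to0,\ \Omega\to\infty}\Big[\int'\chi^{\rm gs}d\xi+W\ln\frac{b\delta}{J}-I\ln\frac{b\Omega}{2J}\Big],\nonumber
\end{align}
where the primed integral covers $|\xi|<\Omega$ with the intervals $|\xi-\xi_m|<\delta$ removed. The matrix $\Gamma$ depends only on $p$.

Let $J_g=\exp\langle\ln J\rangle_F$, and assume $J_g>0$, which permits isolated nodes of $J$ of finite order. The difference $\Lambda(x)-(W-I)\ln(1+x)$ is bounded. By dominated convergence, (\ref{asym}) also holds for $\langle\Lambda\rangle_F$, with $x=\beta J_g$. When $T_c^0/J_g\to0$, the left side of (\ref{scal}) can be matched only if $T_c/J_g\to0$. The right side is then $(w_p-1)\ln(J_g/T_c)+v^{(p)T}\Gamma v^{(p)}+o(1)$. In effect,
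\begin{equation}
T_c=C_p\,J_g\left(\frac{T_c^0}{J_g}\right)^{1/w_p}[1+o(1)],\qquad
\frac{\Delta_j}{|\Delta|}\to v_j^{(p)}, \label{law}
\end{equation}
with $C_p=\exp(v^{(p)T}\Gamma v^{(p)}/w_p)$. For constant $J$ and a fixed cutoff $\omega_D>J$, the same steps give $K/\lambda=W\ln(\beta J)+O(1)$. Then $\ln(J/T_c)=1/(\lambda w_p)+O(1)$ as $\lambda\to0$. Strong tunneling thus multiplies the BCS coupling by the pure number $w_p$. This number and the profile are independent of $J$, of its anisotropy, and of the pairing symmetry.

The first few cases follow directly from (\ref{F}) and the particle-hole relation $F_m=F_{p+1-m}$. For $p=2$ we have $F_1=F_2=\phi_1$ and $w_2=2$, one unit from each of the Fermi surfaces of Ref.~[5]. For $p=3$,
\begin{equation}
F_1=F_3=\Big(\frac12,\frac1{\sqrt2},\frac12\Big),\quad F_2=\Big(\frac1{\sqrt2},\frac12,\frac1{\sqrt2}\Big),\quad
w_3=\frac{13+3\sqrt{17}}8,\quad\frac{\Delta_2}{\Delta_1}=\frac{\sqrt{17}-1}{2\sqrt2}.
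\end{equation}
For $p=4$, put $e=\phi_1(1)$ and $f=\phi_1(2)$. Then $F_1=F_4=(e,f,f,e)$ and $F_2=F_3=(f,4ef^2,4ef^2,f)$. The resulting numbers are listed in Table I. The profiles are much flatter than the sine.

For general $p$,
\begin{equation}
\frac{p+1}2\le w_p\le\frac{(p+1)^2}4. \label{wb}
\end{equation}
For the lower bound, note that the matrix elements of $c_j^\dagger$ in the occupation basis are those of $B_j^\dagger$ up to sign. Hence $F_m(j)\ge|\phi_m(j)|$. Since $\sum_j|\phi_m(j)|\ge1/\max_j|\phi_m(j)|\ge\sqrt{(p+1)/2}$, the uniform trial vector gives the bound. For the upper bound, use $w_p\le\Tr W$ and $\sum_jF_m(j)^2\le\min(m,p+1-m)$, which follows by counting pairs in $|m\rangle$ and holes in $|m-1\rangle$.

Because $w_p$ is unbounded, thick stacks need separate treatment. We first bound $T_c$ from above by the method of Koma and Tasaki [12]. Here the planes may be inequivalent and the groups coupled, but $\xi_{ij}$ is diagonal. Suppose that $J_{lm}=0$ for $|l-m|>r$, and that $\sum_{l\le j<m}(m-l)J_{lm}\le D$ for all $j$ and $\bk$. Conjugate $h_\bk$ by $\exp(\frac12\sum_l\theta_ln_l)$, where $n_l$ counts the electrons of the cell on plane $l$. This multiplies $B_l^\dagger B_m$ by $e^{\theta_l-\theta_m}$. The trace norm of $e^{-\beta h'}$ is at most $\Tr e^{-\beta(h'+h'^\dagger)/2}$ for any matrix $h'$, so
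\begin{equation}
\langle B_i^\dagger B_j\rangle\le\exp\Big\{\theta_i-\theta_j+\beta\sum_{l<m}J_{lm}[\cosh(\theta_l-\theta_m)-1]\Big\}.
\end{equation}
Let $\theta$ rise by $q=1/(r+2\beta D)$ per plane from $i$ to $j$ and be constant elsewhere. As $\cosh x-1\le x^2$ for $|x|\le1$, the sum is at most $Dq^2|i-j|$. Therefore $\langle B_i^\dagger B_j\rangle\le e^{-q|i-j|/2}$. By (\ref{spec}), $\chi$ is bounded as a quadratic form by $(\beta/2)\langle\{B_i,B_j^\dagger\}\rangle$, so $\|\chi\|\le\beta(1+4/q)$. With $U=\overline{g_\bk^2}\max_jV_j$, the condition $\kappa>1$ now implies
\begin{equation}
T_c\le(1+4r)U+\sqrt{8UD}. \label{up}
\end{equation}
This bound does not depend on the number of planes, so it also covers the limit $N\to\infty$ taken in Ref.~[2].

For a lower bound, return to one group, with constant $J$, $g=1$ in the shell, and $\omega_D\ge J$. Assume $\lambda\le2/3$ and $p\ge8\pi/\lambda$, and set $T=\lambda J/8$. Then $\beta J\ge12$ and $n_0=\lceil\pi\beta J\rceil\le p$. The matrix $\chi$ is a thermal average, over the sets of blocked planes, of the susceptibilities of the open segments between them.

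In a segment of length $\ell$, the matrix $e^{-\tau h}$ has nonnegative elements in the occupation basis. Consequently $\langle B_i(\tau)B_j^\dagger\rangle\ge|\langle c_i(\tau)c_j^\dagger\rangle|$. Integrating over $\tau$ and projecting on an orbital of the segment, whose squared amplitude is at most $2/(\ell+1)$, we find
\begin{equation}
\sum_{ij}\chi_{ij}\ge\frac{\ell+1}2\,\max_m\frac{\tanh\beta(\xi-\xi_m)}{2(\xi-\xi_m)}\ge\frac{3\beta\ell}{16}\qquad(\ell\ge n_0,\ |\xi|\le J).
\end{equation}
The last step uses $\tanh1>3/4$ and the fact that some $\xi_m$ of the segment lies within $\pi J/(\ell+1)\le T$ of $\xi$.

Blocked planes are rare at this temperature. Fix which of the other planes are blocked, and let $Z'$ be their partition function with plane $j$ removed. Blocking plane $j$ has weight $2Z'$. Leaving it open has weight at least $2Z'\cosh\beta\xi$, by the Peierls--Bogoliubov inequality. So it is blocked with probability at most $2e^{-\beta|\xi|}$. For $J/2\le|\xi|\le J$, a given run of $n_0$ planes contains a blocked one with probability at most $2n_0e^{-\beta J/2}<1/3$. On average, more than two thirds of the planes then lie in segments with $\ell\ge n_0$, and $p^{-1}\sum_{ij}\chi_{ij}>\beta/8$. This range of $\xi$ has length $J$, so the uniform trial vector gives $\kappa>\lambda\beta J/8=1$. Combining this with (\ref{up}), where now $r=1$, $D=J$ and $U=2\lambda\omega_D$, we arrive at
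\begin{equation}
\frac{\lambda J}8<T_c\le10\lambda\omega_D+4\sqrt{\lambda\omega_DJ}\qquad(\lambda\le2/3,\ p\ge8\pi/\lambda). \label{thick}
\end{equation}
As $\lambda\to0$, the transition temperature is exponentially small for each fixed $p$, but only algebraically small in a thick stack. The mean-field value stays of order $J$ in both cases.

These results bear on the comparison of Eq.~(\ref{mf}) with experiment. That equation was derived for a narrow shell, $\omega_D\to0$ at fixed $U$, where $T_c^0=U/4$ and only $\xi=0$ contributes. A bilayer cell [5] then has two levels $\pm J$ and fourteen levels at zero. Equations (\ref{main}) and (\ref{spec}) give
\begin{equation}
\frac{T_c}{T_c^0}=\frac{4(e^x-1+x)}{x(7+\cosh x)}<1.8,\qquad x=\frac J{T_c}.
\end{equation}
To verify the inequality, put $y=e^{x/2}$. Simpson's rule overestimates $\int_0^1e^{xt}dt$, so $(e^x-1)/x\le(1+4y+y^2)/6$. With $\cosh x>y^2/2$, the claim reduces to $0.35y^2-4y+11.9>0$, which always holds. The fits of Ref.~[2] to the Bi family and the two Tl families use the ratios $8.4$, $2.5$ and $3.5$ at $p=2$. No strength of the tunneling within a bilayer can produce these in the narrow-shell limit. A wide shell does allow large ratios, by (\ref{law}).

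We attempt no new fit, since $c$-axis measurements disfavor pair tunneling as the main source of condensation energy in single-layer compounds [13]. Our statements concern the Hamiltonian (\ref{H}). They do not cover nonseparable potentials or the phenomenological Luttinger-liquid susceptibility also considered in Ref.~[2]. The explicit formulas (\ref{law}) and (\ref{thick}) refer to an isolated group, and the precise power of $\lambda$ in a thick stack remains open.

In summary, the pair-tunneling model has a unique gap profile and a continuous transition for any number of planes, and both are given exactly at $T_c$ by Eq.~(\ref{main}). The cosine law and the sine profile are its weak-tunneling limit. At strong tunneling, the number of planes enters $T_c$ through the exponent $1/w_p$, and the profile tends to the leading eigenvector of the matrix (\ref{W}).

\begin{table}[h]
\caption{Exponent in Eq.~(\ref{law}) and ratio of the inner to the outer gap at $T_c$ for strong tunneling. The last column is the mean-field ratio of Ref.~[2].}
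\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $w_p$ & $1/w_p$ & $\Delta_2/\Delta_1$, exact & $\Delta_2/\Delta_1$, sine\\
\hline
2 & 2 & 0.500 & 1 & 1\\
3 & 3.171 & 0.315 & 1.104 & 1.414\\
4 & 4.512 & 0.222 & 1.148 & 1.618\\
\hline
\end{tabular}
\end{table}

\end{document}
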